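\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\title{Goldstein Stationarity of the Subgradient Method:\\ A Sharp Noise Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the plain stochastic subgradient method, with a constant stepsize and additive Gaussian noise, finds Goldstein stationary points of an arbitrary $M$-Lipschitz function on $\R^n$. No weak convexity or tameness is assumed, and the method uses no momentum, line search, or smoothed gradient. The answer is a dimension-free threshold in the per-coordinate noise variance $\sigma^2$. If $\sigma^2\geq CM^3/\epsilon$, then for every small enough stepsize, most iterates of a sufficiently long run are $(\delta,\epsilon)$-Goldstein stationary. If $\sigma^2\leq cM^3/\epsilon$, then for every small enough stepsize there is a function of two variables on which the method climbs to infinity and no iterate is stationary. For initial gap $D$, the best tuning takes $\Theta(nDM^3/\delta\epsilon^4)$ iterations outside of low dimensions, up to an additive logarithmic term. As an application, a single-loop method reaches Goldstein KKT stationarity under Lipschitz constraints and a constraint qualification.
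\end{abstract}

\section{Introduction}
We study the iteration
\begin{equation}\label{eq:sgd}
x_{k+1}=x_k-\eta\big(\cG(x_k,\omega_k)+\sigma\xi_k\big),\qquad \xi_k\sim N(0,I_n),
\end{equation}
for minimizing a function $h\colon\R^n\to\R$ that is $M$-Lipschitz, bounded below, and otherwise arbitrary. Here $\cG(x,\omega)$ is an exact or unbiased gradient of $h$. With $\sigma=0$ this is the classical (stochastic) subgradient method. With $\sigma>0$ it is known as noisy stochastic gradient descent or stochastic gradient Langevin dynamics~\cite{WT}. Lipschitz inequality constraints $g_i(x)\le0$ fit this model through an exact penalty.

Finite-time guarantees at this level of generality are stated in terms of Goldstein's~\cite{Gold} subdifferential
$$\partial_\delta h(x)=\operatorname{conv}\bigcup_{y\in B(x,\delta)}\partial h(y),$$
where $\partial h$ is the Clarke subdifferential and $B(x,\delta)$ is a closed ball. A point is \emph{$(\delta,\epsilon)$-Goldstein stationary} if $\dist(0,\partial_\delta h(x))\le\epsilon$. Zhang et al.~\cite{ZLJSJ} and Davis et al.~\cite{DDLPY} found such points with $\tilde O(1/\delta\epsilon^3)$ oracle calls. Cutkosky et al.~\cite{CMO} allowed stochastic gradients, and Grimmer and Jia~\cite{GJ} allowed Lipschitz functional constraints. Kornowski~\cite{K1} recently proved a matching lower bound for zero-respecting methods with exact gradients, and deterministic methods are now known to need exponentially many calls~\cite{K2,DY}.

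All of these upper bounds are for methods designed around the definition of $\partial_\delta h$. They use an inner loop, or momentum together with randomized steps. The theory was motivated by the success of~\eqref{eq:sgd} on nonsmooth learning problems, yet to our knowledge it has given no guarantee for~\eqref{eq:sgd} on general Lipschitz functions, whatever the values of $\eta$ and $\sigma$.

We give such a guarantee and show that each of its requirements is necessary up to constants. Let $D$ bound the initial gap $h(x_0)-\inf h$. Theorem~\ref{thm:upper} shows that if
\begin{equation}\label{eq:regime}
\sigma^2\gtrsim \frac{M^3}{\epsilon},\qquad \eta\lesssim\frac{\delta\epsilon}{n\sigma^2},\qquad T\gtrsim\frac{D}{\eta\epsilon^2},
\end{equation}
then, up to a logarithmic correction to $T$, most of $x_1,\dots,x_T$ are $(\delta,\epsilon)$-Goldstein stationary with high probability. Theorem~\ref{thm:lower} treats the complementary cases. With a larger stepsize, the method can need exponentially many iterations in $n$. With less noise, it can fail forever, even for $n=2$ and however small $\eta$ is. With fewer iterations, it may not have arrived. The optimally tuned method therefore costs $\Theta(nDM^3/\delta\epsilon^4)$ iterations. This is polynomial, and it exceeds the optimal rate by a factor $nM/\epsilon$, so the extra machinery in earlier methods gives a provable advantage. Theorem~\ref{thm:kkt} applies the guarantee to constrained problems.

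\subsection{Related Works and a Sketch of our Analysis}
We first place these results among existing analyses of~\eqref{eq:sgd}. Section~\ref{sec:method} then gives the definitions and four main lemmas, and Section~\ref{sec:analysis} contains the theorems and all proofs.

\medskip\noindent{\bf Prior Guarantees for the Subgradient Method.}
For weakly convex objectives, Davis and Drusvyatskiy~\cite{DD} proved an $O(1/\epsilon^4)$ rate, and Huang and Lin~\cite{HL} proved a single-loop analogue under constraints. For tame objectives, Davis et al.~\cite{DDKL} showed that limit points are critical, and Chzhen and Schechtman~\cite{CS} obtained rates in the semialgebraic case. Bianchi et al.~\cite{BHS} related constant-stepsize iterates to the subgradient flow. For general Lipschitz functions that flow need not descend, and Daniilidis and Drusvyatskiy~\cite{Path} showed that subgradient sequences can miss every critical point. Our counterexamples use only true gradients and persist under large noise.

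\medskip\noindent{\bf Prior Guarantees for Modified Methods.}
Momentum with a random scaling of each step attains the optimal stochastic rate~\cite{CMO,ZC}, and that rate has been extended to convex constraint sets~\cite{BK}. Randomized smoothing~\cite{LZJ} queries the oracle at a perturbed point and then discards the perturbation, so it is stochastic gradient descent on a smooth surrogate. In~\eqref{eq:sgd} the noise stays in the iterate, and the mean step is the discontinuous field $-\eta\nabla h$.

\medskip\noindent{\bf Langevin Dynamics.}
Zhang, Liang and Charikar~\cite{ZLC} bounded hitting times of Langevin dynamics for smooth or smoothed objectives by a restricted Cheeger constant, which they estimated with a vector field. Our Lemma~\ref{lem:hardy} adapts their idea to Goldstein stationarity. The stationarity guarantees for sampling in~\cite{BCESZ} use H\"older continuous gradients or smoothing. Euler schemes with bounded measurable drift converge on fixed time intervals~\cite{DG}, whereas we need dimension-free control over arbitrarily long runs.

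\medskip\noindent{\bf Sketch of our Analysis.}
Measure distance in units of $\eta\sigma$. Then~\eqref{eq:sgd} becomes a Gaussian random walk with a gradient drift of size at most $\alpha=M/\sigma$. The Lipschitz class is invariant under this rescaling, so reducing $\eta$ does nothing to reduce the discretization error. The corresponding continuous diffusion is reversible and cannot linger where $h$ is not Goldstein stationary. The discrete walk is not reversible, and it can turn small oscillations of $h$ into a steady current, as a Brownian ratchet does~\cite{Rei}. We show that the part of this current that is quadratic in the drift cancels, because the drift is a gradient. The cubic part does not cancel. Comparing $\alpha^3$ with the rescaled tolerance $\epsilon/\sigma$ gives the threshold $\sigma^2\asymp M^3/\epsilon$.

\section{Goldstein Stationarity and the Noisy Subgradient Method}\label{sec:method}
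Throughout, $C$ and $c$ denote positive universal constants, which may change between lines and never depend on $n$. We write $|\cdot|$ for the Euclidean norm of a vector and the Hilbert--Schmidt norm of a tensor. For constrained problems we use the following notion of Grimmer and Jia~\cite{GJ}, with the constraints combined into $g=\max_i g_i$.

\begin{definition}
A point $x$ with $g(x)\le0$ is \emph{$(\delta,\epsilon,\epsilon')$-Goldstein KKT (GKKT)} for $\min\{f(x): g(x)\le 0\}$ if some $\mu\ge0$ satisfies $\dist(0,\partial_\delta f(x)+\mu\,\partial_\delta g(x))\le\epsilon$ and $|\mu g|\le\epsilon'$ on $B(x,\delta)$.
\end{definition}

\subsection{The Method and its Oracle}
\begin{assumption}\label{a:lip}
The function $h$ is $M$-Lipschitz on $\R^n$, and $h(x_0)-\inf h\le D$.
\end{assumption}
\begin{assumption}\label{a:oracle}
The oracle $\cG$ is measurable, $|\cG(x,\omega)|\le M$ always, and $\E_\omega\,\cG(x,\omega)=\nabla h(x)$ for almost every $x$.
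\end{assumption}
The oracle's own noise may depend on $x$ in any way, and its mean is unrestricted on a null set. Exact gradients are a special case.

\begin{algorithm}[h]
\caption{Noisy Subgradient Method}\label{alg}
\begin{algorithmic}
\REQUIRE $x_0\in\R^n$, stepsize $\eta>0$, noise level $\sigma\ge0$
\FOR{$k=0,1,\dots$}
\STATE Draw $\omega_k$ and $\xi_k\sim N(0,I_n)$, independently of each other and of the past
\STATE $x_{k+1}=x_k-\eta(\cG(x_k,\omega_k)+\sigma\xi_k)$
\ENDFOR
\end{algorithmic}
\end{algorithm}

\subsection{The Rescaled Chain}
For $\sigma>0$, set
\begin{equation}\label{eq:scale}
X_k=\frac{x_k}{\eta\sigma},\quad V(x)=\frac{h(\eta\sigma x)}{\eta\sigma^2},\quad b=-\nabla V,\quad \alpha=\frac M\sigma,\quad\beta=\frac\epsilon\sigma,\quad R=\frac{\delta}{\eta\sigma}.
\end{equation}
From $X_k=x$, the chain moves by a random vector $Y(x)$ plus an independent standard Gaussian, where $|Y(x)|\le\alpha$ and $\E Y(x)=b(x)$ almost everywhere. Let $\cN$ be the set of points that are \emph{not} $(R,\beta)$-Goldstein stationary for $V$. Then $x_k$ is $(\delta,\epsilon)$-Goldstein stationary for $h$ exactly when $X_k\notin\cN$.

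Let $Z=-\frac12\Delta$, let $G_t=e^{-tZ}$ be convolution with $N(0,tI_n)$, and put $G=G_1$. The transition operator of the chain is
$$P\Psi(x)=\E\big[(G\Psi)(x+Y(x))\big].$$
In Lemmas~\ref{lem:hardy}--\ref{lem:fk} we assume that $V$ is bounded. No estimate depends on the bound, and a truncation will remove this assumption. We use the inner product $\langle\phi,\psi\rangle_V=\int\phi\cdot\psi\,e^{-2V}dx$, and write $\|\cdot\|_V$ for its norm and for the induced operator norm. The unweighted norm is $\|\cdot\|_2$.

The first lemma says that a function concentrated on nonstationary points has a large gradient.
\begin{lemma}\label{lem:hardy}
Every $u\in H^1(\R^n)$ satisfies $\beta\|\one_\cN u\|_V^2\le\|u\|_V\|\nabla u\|_V+\frac nR\|u\|_V^2$.
\end{lemma}

The second is the main estimate. For the generator $\mathcal L=\frac12\Delta+b\cdot\nabla$ of the continuous diffusion, one has $\frac12\|\nabla u\|_V^2=\langle u,-\mathcal Lu\rangle_V$. A version of this identity survives discretization, with a loss of order $\alpha^6$.
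\begin{lemma}\label{lem:energy}
If $\alpha\le c$, then $\|P\|_V\le1+C\alpha$. Moreover, for every real $\Psi\in L^2$, the functions $u=G\Psi$ and $S=\Psi-P\Psi$ satisfy
\begin{align}
\|\Psi-u\|_V&\le C\big(\alpha\|\nabla u\|_V+\|S\|_V\big),\label{eq:high}\\
\tfrac14\|\nabla u\|_V^2&\le\langle u,S\rangle_V+C\big(\alpha^6\|u\|_V^2+\alpha\|u\|_V\|S\|_V+\|S\|_V^2\big).\label{eq:energy}
\end{align}
\end{lemma}

Together these bound an exponential moment of the time spent in $\cN$.
\begin{lemma}\label{lem:fk}
Let $\kappa\in(0,1)$, and suppose $0<\beta\le\alpha$, $\alpha^3\le c\kappa^2\beta$ and $R\ge8n/\kappa\beta$. Put $\lambda=\kappa\beta^2/32$, $\Theta=\exp(\lambda(\one_\cN-\kappa/2))$ and $K\Psi=\Theta\cdot P\Psi$. Then $\|K^T\|_V\le C/(\kappa\beta)^2$ for every integer $T\ge0$.
\end{lemma}

\subsection{Ascent Below the Threshold}
The last lemma shows that the power of $\alpha$ above cannot be improved. Superscripts denote coordinates.
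\begin{lemma}\label{lem:ratchet}
Let $n\ge2$, $\epsilon\le cM$ and $0\le\sigma^2\le cM^3/\epsilon$. For every $\eta>0$ there is an $M$-Lipschitz function $F(x)=2\epsilon x^{(1)}+\psi(x^{(2)})$ with $F(0)=0$ and the following property. With probability at least $9/10$, Algorithm~\ref{alg} applied to $F$ from $x_0=0$ with exact gradients has $F(x_k)\ge-250\eta\sigma^2$ for all $k$, and $F(x_k)\to+\infty$.
\end{lemma}

\section{Convergence Guarantees and Analysis}\label{sec:analysis}
We derive three theorems from the lemmas, and then prove the lemmas in order.

\begin{theorem}\label{thm:upper}
Let Assumptions~\ref{a:lip} and~\ref{a:oracle} hold, and let $\delta>0$, $0<\epsilon\le M$ and $\kappa,\tau\in(0,1)$. Suppose that
$$\sigma^2\ge\frac{CM^3}{\kappa^2\epsilon},\qquad \eta\le\frac{\kappa\delta\epsilon}{8n\sigma^2},\qquad
T\ge\frac{C}{\kappa^2\epsilon^2}\left(\frac D\eta+n\sigma^2\log\frac{n\sigma}{\kappa\epsilon}+\sigma^2\log\frac1\tau\right).$$
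Then with probability at least $1-\tau$, at least $(1-\kappa)T$ of the iterates $x_1,\dots,x_T$ of Algorithm~\ref{alg} are $(\delta,\epsilon)$-Goldstein stationary. For fixed $\kappa$ and $\tau$, the smallest allowed $\sigma$ and the largest allowed $\eta$ give
$$T=O\left(\frac{nDM^3}{\delta\epsilon^4}+\frac{nM^3}{\epsilon^3}\log\frac{2nM}{\epsilon}\right).$$
\end{theorem}
\begin{proof}
We may assume that $h$ is bounded. Otherwise, replace $h$ by $\min\{h,L\}$ and set the oracle to zero on $\{h>L\}$. The assumptions are preserved, and neither the first $T$ iterates nor their stationarity changes if $\max_{k\le T}h(x_k)<L-M\delta$. That event has probability tending to one as $L\to\infty$, and the bound below does not depend on $L$.

In the variables~\eqref{eq:scale}, the conditions on $\sigma$ and $\eta$ are the hypotheses of Lemma~\ref{lem:fk}. Let $\mathcal B=B(X_0,3(T+1)\sqrt n)$. The drift moves the chain by at most $\alpha(T+1)$ in $T+1$ steps, so Gaussian concentration gives $\Pr(X_{T+1}\notin\mathcal B)\le e^{-T/2}$. Let $p_1$ be the density of $X_1$. By the Markov property and Cauchy--Schwarz,
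$$\E\Big[\one_{\mathcal B}(X_{T+1})\prod_{k=1}^T\Theta(X_k)\Big]=\int p_1\,K^T\one_{\mathcal B}\,dx\le\|p_1e^V\|_2\,\|K^T\|_V\,\|\one_{\mathcal B}\|_V .$$
The density $p_1$ is a mixture of standard Gaussians centered within $\alpha$ of $X_0$. Using $V(X_0+y+z)\le V(X_0)+\alpha^2+\alpha|z|$ for $|y|\le\alpha$, and $2\alpha|z|\le|z|^2/2+2\alpha^2$, we get
$$\|p_1e^V\|_2\le(2\pi)^{-n/4}e^{V(X_0)+2\alpha^2}.$$
A ball of radius $\varrho$ has volume at most $(2\pi e\varrho^2/n)^{n/2}$, so $\|\one_{\mathcal B}\|_V\le(2\pi)^{n/4}(10T)^{n/2}e^{-\inf V}$.

If more than $\kappa T$ of $X_1,\dots,X_T$ lie in $\cN$, then $\prod_k\Theta(X_k)\ge e^{\lambda\kappa T/2}$. By Markov's inequality and Lemma~\ref{lem:fk}, this happens with probability at most
$$e^{-T/2}+\frac{C}{(\kappa\beta)^2}\exp\left(-\frac{\kappa^2\beta^2T}{64}+\frac{D}{\eta\sigma^2}+\frac n2\log(10T)\right).$$
Finally, $\log(10T)\le\log(10A)+T/A$ with $A=64n/(\kappa\beta)^2$, so the assumed bound on $T$ makes this probability at most $\tau$.
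\end{proof}

\begin{theorem}\label{thm:lower}
Let $n\ge2$, $0<\epsilon\le cM$ and $0<\delta\le D/4M$. Fix any $\eta>0$ and $\sigma\ge0$. In each case below there are $h$ and $x_0$ satisfying Assumption~\ref{a:lip} for which Algorithm~\ref{alg}, with exact gradients, behaves as stated. Here ``stationary'' means $(\delta,\epsilon)$-Goldstein stationary.
\begin{enumerate}
\item[(i)] If $\eta\sigma^2\ge64\delta\epsilon/n$, then for every $T$, some $x_k$ with $k\le T$ is stationary with probability at most $(T+1)e^{-n/11}$.
\item[(ii)] If $\eta\sigma^2<64\delta\epsilon/n$ and $\sigma^2\le cM^3/\epsilon$, then with probability at least $9/10$, no iterate is stationary and $h(x_k)\to+\infty$.
\item[(iii)] If $\eta\sigma^2<64\delta\epsilon/n$, then with probability at least $9/10$, no $x_k$ with $k\le D/16\eta\epsilon^2$ is stationary.
\end{enumerate}
Consequently, for every choice of $(\eta,\sigma)$ there is an instance on which, with probability at least $9/10$, no iterate with
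$$k\le\min\left\{c'\,\frac{nDM^3}{\delta\epsilon^4},\ \frac{e^{n/11}}{10}-1\right\}$$
is stationary, where $c'>0$ is universal.
\end{theorem}
\begin{proof}
(i) Take $h(x)=2\epsilon|x|$ and $|x_0|=4\delta$, so the gap is $8\delta\epsilon\le D$. If $|x|\ge2\delta$, every gradient on $B(x,\delta)$ has inner product at least $\sqrt3\epsilon$ with $x/|x|$, so $x$ is not stationary. Rescale by~\eqref{eq:scale} and put $\varrho=4R$, so that $\varrho\le n/16\beta$. We must bound the probability that $|X_k|\le\varrho/2$ for some $k\le T$.

If $\varrho^2<n/8$, each step lands in this ball with probability at most $\Pr(|\xi|^2\le n/32)\le e^{-n}$, by Anderson's inequality and the Chernoff bound. Otherwise, let $\theta=n/8\varrho^2\le1$ and $w(x)=e^{-\theta|x|^2}$. Then
$$Pw(x)=(1+2\theta)^{-n/2}\exp\Big(-\frac{\theta(|x|-2\beta)^2}{1+2\theta}\Big)\le w(x)\exp\Big(-\frac{\theta n}2+4\beta\theta|x|+2\theta^2|x|^2\Big).$$
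The last exponent is nonpositive for $|x|\le\varrho$. Since $2\beta\le n/8\varrho\le\varrho$, the function $Pw$ decreases in $|x|$ beyond $\varrho$, so it is at most $e^{-\theta\varrho^2}=e^{-n/8}$ there. Hence $w(X_k)-ke^{-n/8}$ is a supermartingale, and it starts at $e^{-n/8}$. As $w\ge e^{-n/32}$ on $B(0,\varrho/2)$, optional stopping bounds the probability by $(T+1)e^{-3n/32}$.

In the other two cases, $\eta\sigma^2<32\delta\epsilon\le D/500$ once $c$ is small. We take $x_0=0$ and $h=\max\{F,-D\}$, where $F$ is $M$-Lipschitz, $F(0)=0$ and $\partial F/\partial x^{(1)}\equiv2\epsilon$. If $F(x)\ge-D/2$, then $h=F$ near $B(x,\delta)$, so every element of $\partial_\delta h(x)$ has first coordinate $2\epsilon$ and $x$ is not stationary. Also, the iterates for $h$ and $F$ agree as long as $F(x_k)\ge-D/2$.

(ii) Take $F$ from Lemma~\ref{lem:ratchet}.

(iii) Take $F(x)=2\epsilon x^{(1)}$. For $k\le D/16\eta\epsilon^2$, the value $F(x_k)$ is $-4\eta\epsilon^2k\ge-D/4$ plus a centered random walk of variance at most $\eta\sigma^2D/4$. By Kolmogorov's inequality, this walk reaches $-D/4$ with probability at most $4\eta\sigma^2/D\le1/10$.

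For the final claim, if neither (i) nor (ii) applies, then $1/\eta>n\sigma^2/64\delta\epsilon>cnM^3/64\delta\epsilon^2$, and we use (iii).
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} agree up to constants whenever $n\gtrsim\log(DM^3/\delta\epsilon^4)$ and $D/\delta\epsilon\gtrsim\log(2nM/\epsilon)$. The noise threshold itself is sharp in every dimension $n\ge2$. The lower bounds concern the iterates of~\eqref{eq:sgd} with constant $\eta$ and $\sigma$. We make no claim about varying schedules or averaged iterates.

\begin{theorem}\label{thm:kkt}
Let $f$ and $g$ be $M$-Lipschitz with oracles $\cG_f,\cG_g$ as in Assumption~\ref{a:oracle}, and let $f$ be bounded below. Fix $\varrho>0$ and $\epsilon\le M$. Run Algorithm~\ref{alg} from any $x_0$ on
$$h=f+\varrho\max\{g,0\},\qquad \cG=\cG_f+\varrho\one_{\{g>0\}}\cG_g,$$
with the parameters of Theorem~\ref{thm:upper} for the Lipschitz constant $(1+\varrho)M$ and $D=h(x_0)-\inf h$. With probability at least $1-\tau$, at least $(1-\kappa)T$ of the iterates $x_1,\dots,x_T$ satisfy one of the following:
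\begin{enumerate}
\item[(a)] $x_k$ is within distance $\delta$ of a feasible $(2\delta,\epsilon,2\varrho M\delta)$-GKKT point;
\item[(b)] $g>0$ on $B(x_k,\delta)$, and $x_k$ is $(\delta,2M/\varrho)$-Goldstein stationary for $g$.
\end{enumerate}
In particular, (b) is excluded by the constraint qualification $\dist(0,\partial_\delta g(x))>2M/\varrho$ for all infeasible $x$.
\end{theorem}
\begin{proof}
Almost everywhere, $\nabla h=\nabla f+\varrho\one_{\{g>0\}}\nabla g$, so Theorem~\ref{thm:upper} applies. Let $x$ be $(\delta,\epsilon)$-Goldstein stationary for $h$. By the Clarke sum and chain rules, $\dist(0,\partial_\delta f(x)+\mu\,\partial_\delta g(x))\le\epsilon$ for some $\mu\in[0,\varrho]$.

If $g<0$ on $B(x,\delta)$, we may take $\mu=0$, and (a) holds at $x$ itself. If $g>0$ on $B(x,\delta)$, we may take $\mu=\varrho$, so $\dist(0,\partial_\delta g(x))\le(M+\epsilon)/\varrho$ and (b) holds. Otherwise $g(y)=0$ for some $y\in B(x,\delta)$. Then $B(x,\delta)\subseteq B(y,2\delta)$ and $|\mu g|\le2\varrho M\delta$ on the larger ball, which gives (a).
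\end{proof}
Unlike the method of~\cite{GJ}, this one has no inner loop, needs no feasible starting point, and accepts stochastic gradients. In exchange, its rate is slower and its constraint qualification concerns infeasible points.

\subsection{Proof of Lemma~\ref{lem:hardy}}
If $y$ is not $(R/2,\beta)$-Goldstein stationary for $V$, let $e(y)$ be the unit vector along the least-norm element of $\partial_{R/2}V(y)$. Otherwise let $e(y)=0$. This map is measurable. When $e(y)\ne0$, we have $\nabla V(x)\cdot e(y)\ge\beta$ at every point of differentiability $x\in B(y,R/2)$.

Let $\bar e(x)$ be the average of $e$ over $B(x,R/2)$. Then $\bar e$ is Lipschitz and $|\bar e|\le1$. Also $|\dv\bar e|\le2n/R$, which is the ratio of the surface area of that ball to its volume. If $x\in\cN$, then $e(y)\neq0$ for all $y\in B(x,R/2)$. Hence $\nabla V\cdot\bar e\ge\beta\one_\cN$ almost everywhere. Integration by parts gives
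$$2\beta\|\one_\cN u\|_V^2\le2\int u^2\,\nabla V\cdot\bar e\;e^{-2V}=\int\dv(u^2\bar e)\,e^{-2V}\le2\|u\|_V\|\nabla u\|_V+\frac{2n}R\|u\|_V^2 .\qquad\qed$$

\subsection{Proof of Lemma~\ref{lem:energy}}
\noindent{\bf Step 1: Weighted bounds for functions of $Z$.}
Let $\Sigma=\{-1+te^{i\theta}:t\ge0,\ |\theta|\le\pi/4\}$. The five functions
$$e^{-z},\quad m_0(z)=\frac z{e^z-1},\quad m_1(z)=\frac{z}{2\sinh(z/2)},\quad m_2(z)=\frac1{e^{z/2}+1},\quad r(z)=\frac1{e^z-1}-\frac1z$$
have poles only at nonzero multiples of $2\pi i$. They are therefore holomorphic near $\Sigma$, and they are $O(1/|z|)$ at infinity in $\Sigma$. We claim that there is a universal $\alpha_1>0$ such that each such function $m$, and every bounded $\alpha_1$-Lipschitz function $W$, satisfy
\begin{equation}\label{eq:mult}
\|m(Z)\|_W+\|\nabla m(Z)\|_W\le C .
\end{equation}
This is an estimate of Combes--Thomas type~\cite{CT}. Let $\zeta\in\partial\Sigma$ and $(Z-\zeta)\phi=\psi$. Multiplying by $\bar\phi e^{-2W}$ and integrating by parts gives
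$$\big|\tfrac12\|\nabla\phi\|_W^2-\zeta\|\phi\|_W^2\big|\le\|\psi\|_W\|\phi\|_W+\alpha_1\|\nabla\phi\|_W\|\phi\|_W .$$
On $\partial\Sigma$ we have $|\arg\zeta|\ge\pi/4$, so the left side is at least $c(\|\nabla\phi\|_W^2+|\zeta|\|\phi\|_W^2)$. Since also $|\zeta|\ge1/\sqrt2$, the last term can be absorbed when $\alpha_1$ is small. Thus $|\zeta|\|\phi\|_W+|\zeta|^{1/2}\|\nabla\phi\|_W\le C\|\psi\|_W$. Cauchy's formula $m(Z)=\frac1{2\pi i}\int_{\partial\Sigma}m(\zeta)(\zeta-Z)^{-1}d\zeta$ now proves~\eqref{eq:mult}.

Assume from here on that $\alpha\le\alpha_1$. Dilating space in~\eqref{eq:mult} gives $\|G_t\|_V\le C$ and $\|\nabla G_t\|_V\le C/\sqrt t$ for $0<t\le1$. These bounds apply componentwise to tensors. Factoring $\nabla^jG_t=(\nabla G_{t/j})^j$ yields
\begin{equation}\label{eq:derivs}
\|\nabla^jG_t\|_V\le(C\sqrt j)^j\qquad\text{for } j\ge1,\ t\in\{\tfrac12,1\}.
\end{equation}
Next we use the conjugation argument of Coifman, Rochberg and Weiss~\cite{CRW}. For $A=G$ or $A=\nabla r(Z)$, the map $w\mapsto e^{-wV}Ae^{wV}$ is an entire operator-valued function. The imaginary part of $w$ acts unitarily, so by~\eqref{eq:mult} its norm on unweighted $L^2$ is at most $C$ for $|w|\le\alpha_1/\alpha$. The Schwarz lemma gives
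\begin{equation}\label{eq:comm}
\|e^{-V}Ae^V-A\|_2\le C\alpha .
\end{equation}

\medskip\noindent{\bf Step 2: The Taylor remainder.}
The function $u=G\Psi$ is entire. Expanding $u(x+Y(x))$ about $x$ and taking expectations, we obtain almost everywhere
$$P\Psi=u+b\cdot\nabla u+E,\qquad|E|\le\sum_{j\ge2}\frac{\alpha^j}{j!}|\nabla^ju| .$$
By~\eqref{eq:derivs}, $\|P-G\|_V\le C\alpha$, and by~\eqref{eq:comm}, $\|G\|_V\le1+C\alpha$. This proves the bound on $\|P\|_V$.

Write $N_j=\|\nabla^ju\|_V$, $v=G_{1/2}\Psi$ and
\begin{equation}\label{eq:chi}
\chi=\Psi-u=(I-G)\Psi=b\cdot\nabla u+E+S .
\end{equation}
Comparing Fourier multipliers gives
$$Zu=m_0(Z)\chi,\qquad Zv=m_1(Z)\chi,\qquad v-u=m_2(Z)\chi .$$
So~\eqref{eq:mult} implies $\|\Delta v\|_V\le C\|\chi\|_V$ and $\|\nabla v\|_V\le N_1+C\|\chi\|_V$. Two integrations by parts, using $\nabla e^{-2V}=2be^{-2V}$, show that
$$\|\nabla^2v\|_V^2=\|\Delta v\|_V^2+2\langle b\cdot\nabla v,\Delta v\rangle_V-2\langle(\nabla^2v)\,b,\nabla v\rangle_V .$$
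Therefore $\|\nabla^2v\|_V\le C(\|\Delta v\|_V+\alpha\|\nabla v\|_V)\le C(\|\chi\|_V+\alpha N_1)$.

For $j\geq2$ we have $\nabla^ju=\nabla^{j-2}G_{1/2}\nabla^2v$. Hence~\eqref{eq:derivs} gives $N_2\le C\|\nabla^2v\|_V$ and $\|E\|_V\le C\alpha^2\|\nabla^2v\|_V$. We insert the bound on $E$ into~\eqref{eq:chi} and absorb the resulting term $C\alpha^2\|\chi\|_V$. This gives
\begin{equation}\label{eq:apriori}
\|\chi\|_V+N_2\le C(\alpha N_1+\|S\|_V),\qquad\|E\|_V\le C(\alpha^3N_1+\alpha^2\|S\|_V),
\end{equation}
which includes~\eqref{eq:high}.

\medskip\noindent{\bf Step 3: Cancellation of the quadratic term.}
We claim that every $\varphi\in H^1(\R^n)$ and $p\in H^1(\R^n;\R^n)$ satisfy
\begin{equation}\label{eq:cancel}
\left|\int\varphi\,b\cdot\nabla r(Z)(b\cdot p)\,dx\right|\le C\alpha^2\mathcal D,\qquad\text{where }\mathcal D=\|\nabla\varphi\|_2\|p\|_2+\|\varphi\|_2\|\nabla p\|_2 .
\end{equation}
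The direct estimate would be $C\alpha^2\|\varphi\|_2\|p\|_2$. The gain of one derivative produces the sharp threshold.

For $j\in\{0,2\}$ and $t>0$, define $I_j(t)=\int\varphi\,b\cdot\nabla Z^jG_t(b\cdot p)\,dx$. With $s=t/2$, integration by parts gives
$$2^jI_j(t)=\int A_1\cdot A_2\,dx,\qquad A_1=\nabla^jG_s(\varphi b),\quad A_2=\nabla^{j+1}G_s(b\cdot p).$$
Here the vector index of $b$ in $A_1$ is paired with the extra derivative in $A_2$. We use two dimension-free facts about a vector-valued function $\phi$:
\begin{equation}\label{eq:bessel}
|\nabla^lG_s\phi(x)|^2\le l!\,s^{-l}\,\E|\phi(x+\sqrt s\xi)|^2,\qquad
\int\E|\phi(x+\sqrt s\xi)-\phi(x)|^2dx\le s\|\nabla\phi\|_2^2 ,
\end{equation}
where $\xi\sim N(0,I_n)$. The first is Bessel's inequality for the Hermite expansion of $\phi(x+\sqrt s\,\cdot)$. The second follows from Plancherel's theorem.

Let $a=G_sb$. For each fixed $x$, apply the first fact to $y\mapsto(\varphi(y)-\varphi(x))b(y)$ and to $y\mapsto b(y)\cdot(p(y)-p(x))$. Then integrate in $x$ using the second fact. This shows
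\begin{align*}
A_1&=\varphi\nabla^ja+E_1,&\|E_1\|_2&\le C\alpha s^{(1-j)/2}\|\nabla\varphi\|_2,\\
A_2&=\textstyle\sum_lp_l\nabla^{j+1}a_l+E_2,&\|E_2\|_2&\le C\alpha s^{-j/2}\|\nabla p\|_2 .
\end{align*}
The first fact also gives $|\nabla^ja|\le C\alpha s^{-j/2}$ and $\|A_2\|_2\le C\alpha s^{-(j+1)/2}\|p\|_2$. So $\int E_1\cdot A_2$ and $\int\varphi\nabla^ja\cdot E_2$ are both at most $C\alpha^2s^{-j}\mathcal D$ in absolute value.

For the remaining term we use that $b$ is a gradient, so $\partial_ia_l=\partial_la_i$. Thus
$$\sum_{i,l}\int\varphi\,p_l\,\nabla^ja_i\cdot\nabla^j\partial_ia_l=\frac12\int\varphi\,p\cdot\nabla|\nabla^ja|^2=-\frac12\int\dv(\varphi p)\,|\nabla^ja|^2 .$$
Plancherel's theorem gives $\|\dv p\|_2\le\|\nabla p\|_2$, so this term is also at most $C\alpha^2s^{-j}\mathcal D$ in absolute value. We conclude that $|I_j(t)|\le C\alpha^2t^{-j}\mathcal D$.

For $z>0$ we have $r(z)=\sum_{l\ge1}e^{-lz}-\int_0^\infty e^{-tz}dt$. The error formula for the trapezoidal rule turns this into
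$$r(z)=\frac12e^{-z}-\int_0^1e^{-tz}dt+\frac12\int_1^\infty\{t\}(1-\{t\})\,z^2e^{-tz}dt,$$
where $\{t\}$ is the fractional part. Each term remains bounded after multiplication by $\sqrt z$, so Fubini's theorem applies on the Fourier side. The integral in~\eqref{eq:cancel} therefore equals
$$\frac12I_0(1)-\int_0^1I_0(t)\,dt+\frac12\int_1^\infty\{t\}(1-\{t\})I_2(t)\,dt ,$$
and~\eqref{eq:cancel} follows.

\medskip\noindent{\bf Step 4: The energy inequality.}
For $\phi\in H^2$, integration by parts gives $\langle u,Z\phi\rangle_V=\frac12\langle\nabla u+2ub,\nabla\phi\rangle_V$. Taking $\phi=u$ yields $\frac12N_1^2=\langle u,Zu-b\cdot\nabla u\rangle_V$. Now substitute $Zu=m_0(Z)\chi$ and~\eqref{eq:chi}, and use $m_0(Z)=I+Zr(Z)$ on the terms $b\cdot\nabla u$ and $S$. We obtain
\begin{align*}
\tfrac12N_1^2-\langle u,S\rangle_V={}&\langle u,m_0(Z)E\rangle_V+\tfrac12\langle\nabla u+2ub,\nabla r(Z)S\rangle_V\\
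&+\tfrac12\langle\nabla u,\nabla r(Z)(b\cdot\nabla u)\rangle_V+\langle ub,\nabla r(Z)(b\cdot\nabla u)\rangle_V .
\end{align*}
By~\eqref{eq:mult} and~\eqref{eq:apriori}, the first three terms on the right sum to at most
$$C\big(\alpha^3N_0N_1+(N_1+\alpha N_0)\|S\|_V+\alpha N_1^2\big).$$
For the fourth, put $\varphi=e^{-V}u$ and $p=e^{-V}\nabla u$. It equals $\int\varphi\,b\cdot e^{-V}\nabla r(Z)e^{V}(b\cdot p)\,dx$, which by~\eqref{eq:comm} differs from the integral in~\eqref{eq:cancel} by at most $C\alpha^3N_0N_1$. Moreover,
$$\|\nabla\varphi\|_2\le N_1+\alpha N_0,\qquad\|\nabla p\|_2\le N_2+\alpha N_1\le C(\alpha N_1+\|S\|_V).$$
So by~\eqref{eq:cancel}, the fourth term is at most $C(\alpha^2N_1^2+\alpha^3N_0N_1+\alpha^2N_0\|S\|_V)$. Altogether,
$$\tfrac12N_1^2\le\langle u,S\rangle_V+C\big(\alpha N_1^2+\alpha^3N_0N_1+(N_1+\alpha N_0)\|S\|_V\big).$$
For small $\alpha$, Young's inequality gives~\eqref{eq:energy}.\qed

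\subsection{Proof of Lemma~\ref{lem:fk}}
The hypotheses imply $\alpha\le\sqrt c\,\kappa$ and $\lambda\le\alpha^2$. By Lemma~\ref{lem:energy}, $\|K\|_V<e^{C_1\alpha}$ for a universal $C_1$. We first show that for all $\nu\in[0,C_1\alpha]$ and all real $\Psi\in L^2$,
\begin{equation}\label{eq:res}
\|\Psi\|_V\le\frac C{\kappa\lambda}\|e^\nu\Psi-K\Psi\|_V .
\end{equation}
Let $\Phi=e^\nu\Psi-K\Psi$ and $\ell=\lambda+\nu\le C\alpha$, and keep the notation $u,S,\chi,N_j$ of the previous proof. Then $S=q\Psi+\Phi/\Theta$, where $q=1-e^\nu/\Theta$ satisfies
$$q\le\lambda\one_\cN-\kappa\lambda/2-\nu,\qquad|q|\le2\ell .$$
We have $\|S\|_V\le2\ell(N_0+\|\chi\|_V)+2\|\Phi\|_V$. Combining this with~\eqref{eq:high} gives
$$\|S\|_V\le C(\ell N_0+\ell\alpha N_1+\|\Phi\|_V),\qquad\|\chi\|_V\le C(\alpha N_1+\ell N_0+\|\Phi\|_V).$$
Insert these bounds and $\langle u,S\rangle_V=\langle u,qu\rangle_V+\langle u,q\chi+\Phi/\Theta\rangle_V$ into~\eqref{eq:energy}. After absorbing small multiples of $N_1^2$, we get
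$$\tfrac18N_1^2+\Big(\frac{\kappa\lambda}2+\nu\Big)N_0^2\le\lambda\|\one_\cN u\|_V^2+C(\alpha^6+\alpha\ell)N_0^2+C(N_0\|\Phi\|_V+\|\Phi\|_V^2).$$
If $c$ is small, then $C\alpha^6\le\kappa\lambda/16$ and $C\alpha\ell\le\kappa\lambda/16+\nu$. By Lemma~\ref{lem:hardy} and the conditions on $\lambda$ and $R$,
$$\lambda\|\one_\cN u\|_V^2\le\tfrac1{16}N_1^2+\Big(\frac{4\lambda^2}{\beta^2}+\frac{\lambda n}{\beta R}\Big)N_0^2\le\tfrac1{16}N_1^2+\frac{\kappa\lambda}4N_0^2 .$$
Hence $\frac1{16}N_1^2+\frac{\kappa\lambda}8N_0^2\le C(N_0\|\Phi\|_V+\|\Phi\|_V^2)$. It follows that $N_0+N_1\le C\|\Phi\|_V/\kappa\lambda$. Since $\Psi=u+\chi$, this proves~\eqref{eq:res}.

Suppose the spectral radius $\varrho_K$ of $K$ were at least one. The operator $K$ preserves positivity, so the Neumann series shows that $\|(\zeta-K)^{-1}\|_V\le\|(|\zeta|-K)^{-1}\|_V$ for all complex $\zeta$ with $|\zeta|>\varrho_K$. By~\eqref{eq:res}, these resolvents stay bounded as $|\zeta|\downarrow\varrho_K$. This is impossible, because the circle $|\zeta|=\varrho_K$ meets the spectrum.

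Thus $\varrho_K<1$ and $(I-K)^{-1}=\sum_{T\ge0}K^T$. Positivity gives $|K^T\phi|\le(I-K)^{-1}|\phi|$ pointwise, and~\eqref{eq:res} with $\nu=0$ completes the proof.\qed

\subsection{Proof of Lemma~\ref{lem:ratchet}}
\noindent{\bf Small noise: $\sigma\le M/3000$.}
By rescaling space and function values, we may assume $\eta=1$ and $M=2$. Then $\sigma\le1/1500$, and $\epsilon\le1/10$ if $c$ is small. Let $\psi(0)=0$, and let $\psi'$ be $1$-periodic with
$$\psi'(y)=\begin{cases}y-1,&|y|\le1/10,\\ y+1,&y\in[-1/2,1/2),\ |y|>1/10.\end{cases}$$
Then $|\psi'|\le3/2$, so $F$ is $2$-Lipschitz. For integers $j$ we have $\psi(j)=0.6j$, and $y-\psi'(y)$ is always an integer.

Consequently $x_k^{(2)}=j_k+z_k$, where $j_k$ is an integer, $j_0=z_0=0$, and $z_k=-\sigma\xi_{k-1}^{(2)}$ for $k\geq 1$. If $|z_k|\le1/10$, then $j_{k+1}=j_k+1$. Otherwise $j_{k+1}\ge j_k-|z_k|-3/2$. In both cases $j_{k+1}\ge j_k+1-26|z_k|$. With $W_i=|\xi_i^{(1)}|+|\xi_i^{(2)}|$, this gives
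$$F(x_k)\ge(0.6-4\epsilon^2)k-16\sigma\sum_{i<k}W_i .$$
The averages $\frac1k\sum_{i<k}W_i$ form a reverse martingale with mean at most $2$. By Doob's inequality, they all stay below $20$ with probability at least $9/10$. On that event, $F(x_k)\ge k/4$ for every $k$.

\medskip\noindent{\bf Large noise: $\sigma>M/3000$.}
We work in the units~\eqref{eq:scale} and choose the drift so that a prescribed function of the chain grows at an exactly known rate. Let $a=c_1M/\sigma$, where $c_1$ is a small universal constant, so that $a\le3000c_1$ is small. Put $\gamma_1=e^{-2}$, $\gamma_2=e^{-8}$ and
$$w(y)=-a(\cos2y+\cos4y),\qquad\tilde w=Gw=-a(\gamma_1\cos2y+\gamma_2\cos4y),\qquad d=w-\tilde w .$$
Let a bar denote the mean over a period. The only nonzero means in the expansion of $\tilde w'w'd$ are $\overline{\sin2y\,\sin4y\,\cos2y}=\frac14$ and $\overline{\sin^22y\,\cos4y}=-\frac14$. Hence
$$\overline{\tilde w'w'd}=-\gamma a^3,\qquad\gamma=2(\gamma_1+\gamma_2)(1-\gamma_1)-\gamma_1(1-\gamma_2)\ge\gamma_1(1-2\gamma_1)>0 .$$
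Set $\rho=\gamma a^3/2$ and $H(y)=y+w(y)$. The function $GH(y)=y+\tilde w(y)$ is an increasing bijection, so the equation
\begin{equation}\label{eq:design}
GH\big(y+b_2(y)\big)=H(y)+\rho
\end{equation}
defines a smooth periodic function $b_2=O(a)$. Taylor expansion of~\eqref{eq:design} gives $b_2=d+\rho-\tilde w'b_2-\frac12\tilde w''b_2^2+O(a^4)$. In particular $b_2=d-\tilde w'd+O(a^3)$, and substituting this back,
$$b_2=d+\rho-\tilde w'd+(\tilde w')^2d-\tfrac12\tilde w''d^2+O(a^4).$$
The function $d$ has mean zero, and $\tilde w'd$ is odd. Integration by parts gives $-\frac12\overline{\tilde w''d^2}=\overline{\tilde w'd'd}$. Therefore
$$\overline{b_2}=\rho+\overline{\tilde w'w'd}+O(a^4)=-\rho+O(a^4),$$
and $s:=-\overline{b_2}$ lies in $[\rho/2,2\rho]$ when $c_1$ is small.

Define $V(x)=2\beta x^{(1)}-\int_0^{x^{(2)}}b_2$ and $F(x)=\eta\sigma^2V(x/\eta\sigma)$. The hypothesis $\sigma^2\le cM^3/\epsilon$ gives $\beta\le\rho/4$ when $c$ is small relative to $c_1^3$. The Lipschitz constant of $F$ is then at most $Ca\sigma\le M$.

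Let $U_k=2\beta X_k^{(1)}+sH(X_k^{(2)})$, so that $V(X_k)=U_k-U_0+O(a)$ uniformly in $k$. By~\eqref{eq:design}, the increment $U_{k+1}-U_k$ has conditional mean $s\rho-4\beta^2\ge\rho^2/4$. Since $H$ is $2$-Lipschitz, this increment is a $5\rho$-Lipschitz function of $\xi_k$. Gaussian concentration gives
$$\E\big[e^{-(U_{k+1}-U_k)/100}\,\big|\,X_k\big]\le\exp\Big(-\frac{\rho^2}{400}+\frac{25\rho^2}{2\cdot100^2}\Big)=e^{-\rho^2/800}.$$
So $\exp(-(U_k-U_0)/100+k\rho^2/800)$ is a nonnegative supermartingale starting at one. With probability at least $9/10$ it never reaches $10$. On that event, $V(X_k)\ge k\rho^2/8-250$ for every $k$. Multiplying by $\eta\sigma^2$ proves the lemma.\qed

\medskip\noindent{\bf Statements and Declarations.} This work is theoretical and involves no data.

\end{document}
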